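\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\ddc}{dd^c}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title[Singular cscK metrics on klt varieties]{A short proof of the existence of singular cscK metrics on klt varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

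\begin{abstract}
Let $(X,L)$ be a polarized klt variety whose Mabuchi functional is coercive modulo $\Aut_0(X)$. We give a short proof of Y.~Liu's theorem that $c_1(L)$ contains a singular cscK metric minimizing this functional. The a priori estimates for the cscK system are proved in full. The metric then comes from the Leray--Schauder alternative and a single passage to the limit.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since Yau's solution of the Calabi conjecture \cite{Yau78}, much of K\"ahler geometry has been devoted to constant scalar curvature K\"ahler (cscK) metrics. Tian \cite{Tia94} proposed that their existence is governed by the growth of the Mabuchi functional. On manifolds this is now a theorem, by the work of Darvas--Rubinstein \cite{DR17}, Berman--Darvas--Lu \cite{BDL20} and Chen--Cheng \cite{CC21a,CC21b}.

On varieties with klt singularities, the K\"ahler--Einstein case is treated in \cite{EGZ09,BBEGZ19}. Pan--T\^o--Trusiani \cite{PTT23} derived the existence of cscK metrics from coercivity when the variety is $\mathbb Q$-Gorenstein smoothable. Pan--T\^o \cite{PT26}, using \cite{BJT26}, did so when it has a resolution of Fano type. Liu \cite{Liu26} recently removed all such assumptions. We give a simpler proof of Liu's theorem.

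Throughout, $X$ is a connected projective klt variety of dimension $n\geq2$, $L$ is an ample line bundle, $\omega\in c_1(L)$ is a smooth K\"ahler form, and $G=\Aut_0(X)$. We write $\cH$ for the space of smooth K\"ahler potentials of $\omega$, and $M$ for the Mabuchi functional. Singular cscK metrics and $G$-coercivity are recalled in Definitions~\ref{def:cscK} and~\ref{def:coercive}.

\begin{theorem}\label{thm:main}
If $M$ is $G$-coercive, then $c_1(L)$ contains a singular cscK metric $\omega_u$. Moreover,
\[
M(u)=\inf_{\cH}M=\inf_{\PSH_\omega\cap L^\infty}M .
\]
\end{theorem}

We work, as in \cite{Liu26}, with a twisted cscK system on a resolution, perturbed by a parameter $\eps$ (compare \cite{CDL26,GSS26}). The proof is shorter for three reasons.

\emph{The estimates are direct.} One auxiliary Monge--Amp\`ere equation bounds the potential and, from both sides, the volume ratio. The $W^{2,p}$-estimate uses a weight vanishing to high order on the exceptional divisor. This weight absorbs the singularities of the measure, so we neither split the measure into quasi-psh parts, nor regularize the barrier, nor take limits of currents. The $C^2$-estimate follows from the Alexandrov maximum principle. It replaces the local estimate of Chen--Cheng, proved by Moser iteration and quoted in \cite{Liu26}. No theorem of \cite{CC21a,CC21b} or \cite{Liu26} is used.

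\emph{There is only one limit.} In \cite{Liu26} a first limit yields an entropy gap, the gap is used to solve the system with a truncated fixed point map, and a second limit yields the metric. We apply the Leray--Schauder alternative at once, with no assumption on $M$. For each $\eps$ it gives either an untwisted solution of entropy at most $H$, or a twisted solution of entropy exactly $H$. The limit as $\eps\to0$ minimizes $tM+(1-t)M_0$, where $M_0$ dominates the entropy. For large $H$, comparison with a minimizing sequence forces $t=1$. No coercivity of the twisting energy is needed.

\emph{The convergence statements have one source.} The energies and the error terms all converge by Scheff\'e's lemma.

We also supply one extra step. Coercivity is assumed only on $\cH$, whereas the limit $u$ is not smooth on $X$. The inequality $M(u)\geq\inf_\cH M$, used without comment in \cite[Section 4.2]{Liu26}, therefore needs a proof. We obtain it by gluing, using that the perturbation changes the volume only by $O(\eps^2)$.

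Several ingredients are borrowed. The compact map of Section~\ref{sec:existence}, the function $\Phi$ of Section~\ref{sec:C0}, and the use of convexity with an $L^1$-small error come from \cite{Liu26}. The auxiliary equation method and the differential inequalities of Section~\ref{sec:estimates} go back to \cite{CC21a}. The cutoff in the Alexandrov argument is that of \cite[Theorem 9.20]{GT01}. The comparison with a minimizing sequence is modelled on \cite[Section 3]{BDL20}. Leray--Schauder theory has been applied to fourth order equations in \cite{TW05,His26}, and regularized maxima with logarithmic poles are a standard gluing device (see for instance \cite{GSS26}).

Section~\ref{sec:prelim} fixes notation and states the main results we quote. Section~\ref{sec:estimates} contains the estimates, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

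\subsection{Energy functionals}
We use $\ddc=\frac{i}{2\pi}\partial\bar\partial$. For a K\"ahler form with local potential $\varphi$ we set $g_{i\bar j}=\varphi_{i\bar j}$, $\Delta f=g^{i\bar j}f_{i\bar j}$ and $|\nabla f|^2=g^{i\bar j}f_if_{\bar j}$.

Let $\alpha$ be a smooth closed semipositive $(1,1)$-form of volume $V_\alpha>0$, on $X$ or on a resolution. It will always be clear from the context. For a bounded $\alpha$-psh function $v$ and a smooth closed $(1,1)$-form $\gamma$, put
\begin{gather*}
\alpha_v=\alpha+\ddc v,\qquad \MA(v)=\frac{\alpha_v^n}{V_\alpha},\qquad \bar\gamma=\frac n{V_\alpha}\int\gamma\wedge\alpha^{n-1},\\
E(v)=\frac1{(n+1)V_\alpha}\sum_{j=0}^n\int v\,\alpha_v^j\wedge\alpha^{n-j},\qquad
J_\gamma(v)=\frac1{V_\alpha}\sum_{j=0}^{n-1}\int v\,\gamma\wedge\alpha_v^j\wedge\alpha^{n-1-j}-\bar\gamma E(v).
\end{gather*}
Then $J_\gamma$ is linear in $\gamma$ and unchanged by adding constants to $v$, and $J_\alpha(v)=E(v)-\int v\MA(v)\geq0$.

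For a probability measure $\nu$, let $\Ent_\nu(v)=\int Fe^F\,d\nu$ if $\MA(v)=e^F\nu$, and $\Ent_\nu(v)=+\infty$ if $\MA(v)$ has no density. When all data are smooth and $\alpha_v>0$, the differentials are the signed measures
\begin{equation}\label{eq:diff}
dJ_\gamma(v)=(\tr_{\alpha_v}\gamma-\bar\gamma)\MA(v),\qquad d\Ent_\nu(v)=(\Delta_{\alpha_v}F)\MA(v).
\end{equation}

\subsection{Singular cscK metrics and coercivity}
Let $\mu$ be the adapted measure of a smooth metric on $K_X$, normalized to mass one. Its Ricci form $\theta$ is smooth on $X$, and we fix $A>0$ with $-\frac A2\omega\leq\theta\leq\frac A2\omega$. The Mabuchi functional is
\[
M=\Ent_\mu-J_\theta .
\]
We also set $M_0=\Ent_\mu+AJ_\omega\geq\Ent_\mu$ and $M_t=tM+(1-t)M_0$ for $t\in[0,1]$.

\begin{definition}\label{def:cscK}
Let $u\in\PSH_\omega\cap C^0(X)$. We call $\omega_u$ a \emph{singular cscK metric} if on $X_\reg$ it is a K\"ahler metric of scalar curvature $\bar\theta$. With $\MA(u)=e^F\mu$, the equation reads $\Delta_{\omega_u}F=\tr_{\omega_u}\theta-\bar\theta$.
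\end{definition}

The group $G$ acts on $\cH$ by $\omega_{\sigma\cdot v}=\sigma^*\omega_v$, and $M(\sigma\cdot v)-M(v)$ does not depend on $v$ \cite[Section 3.8]{BJT26}. The choice of the additive constant in $\sigma\cdot v$ will play no role.

\begin{definition}\label{def:coercive}
$M$ is \emph{$G$-coercive} if there are $\lambda,C>0$ such that $M(v)\geq\lambda\inf_{\sigma\in G}d_1(0,\sigma\cdot v)-C$ for all $v\in\cH$ with $\sup v=0$.
\end{definition}

Coercivity enters only through the next lemma.

\begin{lemma}\label{lem:sequence}
If $M$ is $G$-coercive, then $m:=\inf_\cH M$ is finite, and there are $w_j\in\cH$ with $M(w_j)\to m$ and $H_0:=\sup_jM_0(w_j)<\infty$.
\end{lemma}

\begin{proof}
Clearly $m>-\infty$. For $\sigma\in G$, the function $j\mapsto M(\sigma^j\cdot v)$ on $\mathbb Z$ is affine and bounded below, so $M$ is $G$-invariant. By coercivity we can thus move a minimizing sequence to a $d_1$-bounded one, $w_j$. On $d_1$-bounded sets, $\sup w$ and $E(w)$ are bounded \cite{Dar17,DNG18}. The definitions give $|J_\theta(w)|+|J_\omega(w)|\leq C(\sup w-E(w))$. Hence $M_0=M+J_\theta+AJ_\omega$ is bounded along $w_j$.
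\end{proof}

\subsection{Results on K\"ahler manifolds}
Let $(Y,\omega_Y)$ be a compact K\"ahler manifold, $\alpha$ a K\"ahler form on $Y$, and $\nu$ a smooth positive volume form of mass one.

\begin{theorem}\label{thm:MA}\leavevmode
\begin{enumerate}
\item[(i)] \textup{\cite{Yau78}, \cite[Chapter 7]{Aub98}.} The equation $\MA(v)=\nu$ has a smooth K\"ahler solution. For $\phi\in C^{3,1/2}(Y)$, the equation $\MA(v)=e^{\phi+Av}\nu$ has a unique K\"ahler solution $v\in C^{5,1/2}(Y)$. Its norm and a positive lower bound for $\alpha_v$ are controlled by $\|\phi\|_{C^{3,1/2}}$.
\item[(ii)] \textup{\cite{Tia87}.} If $\alpha\leq C_0\omega_Y$, then $\int e^{-cv}\omega_Y^n\leq C$ for all $\alpha$-psh $v$ with $\sup v=0$. Here $c,C>0$ depend only on $\omega_Y$ and $C_0$.
\item[(iii)] \textup{\cite{Kol98}, \cite[Theorem A]{DNGG23}.} If moreover such a $v$ is smooth and $\MA(v)=g\,\omega_Y^n$ with $\|g\|_{L^p}\leq C_0$ for some $p>1$, then $\|v\|_\infty\leq C(\omega_Y,C_0,p)$.
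\end{enumerate}
\end{theorem}

\begin{theorem}[Berman--Berndtsson]\label{thm:BB}
Let $\beta\geq0$ be a smooth closed $(1,1)$-form and $\mathcal K=\Ent_\nu-J_{\Ric(\nu)-\beta}$. For smooth K\"ahler potentials $u,w$ of $\alpha$,
\[
\mathcal K(w)-\mathcal K(u)\geq-\|w-u\|_\infty\,\|d\mathcal K(u)\|,
\]
where the last norm is the total variation.
\end{theorem}

Up to a constant, $\mathcal K$ is the twisted K-energy. The statement combines its convexity along the weak geodesic $u_s$ from $u$ to $w$ \cite{BB17,BDL17}, the slope inequality \cite[Lemma 3.3]{BDL20}, and the bound $|\dot u_0|\leq\|w-u\|_\infty$. The case $\beta\geq0$ follows from the case $\beta>0$ by adding a small multiple of $\alpha$.

\section{Uniform estimates for the perturbed system}\label{sec:estimates}

Take a log resolution $\pi:Y\to X$, composed of blow-ups over $X_\sing$, with exceptional divisor $D=\bigcup D_i$. We identify $Y\setminus D$ with $X_\reg$ and omit $\pi^*$. There are numbers $b_i>0$ and Hermitian metrics on the $\mathcal O(D_i)$, with curvature forms $\Theta_i$, such that $\omega_Y:=\omega-\sum b_i\Theta_i$ is K\"ahler on $Y$. Let $r_i\leq1$ be the squared norm of the canonical section of $\mathcal O(D_i)$, and put
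\[
\psi=\sum b_i\log r_i\leq0,\qquad \omega_\eps=(1-\eps)\omega+\eps\omega_Y\qquad(0\leq\eps\leq\tfrac12).
\]
Off $D$ we have $\omega_\eps=\omega+\eps\,\ddc\psi$ and $\omega_Y=\omega+\ddc\psi$. Since $\pi(D_i)$ has codimension at least two, $D_i\cdot[\omega]^{n-1}=0$. The volumes $V_\eps=\int\omega_\eps^n$ therefore satisfy
\begin{equation}\label{eq:volume}
V_\eps=V_0+O(\eps^2).
\end{equation}

By the klt condition, $\mu=e^{h_0}\prod r_i^{a_i}\,\omega_Y^n$ with $h_0$ smooth and $a_i>-1$. Define probability measures
\[
\mu_\eps=f_\eps\,\omega_Y^n,\qquad f_\eps=c_\eps e^{h_0}\prod(r_i+\eps)^{a_i},
\]
so that $\mu_0=\mu$. The function $f_*=\prod r_i^{\min(a_i,0)}\geq1$ lies in $L^{p_0}(\omega_Y^n)$ for some $p_0>1$. Write $\Delta_Y=\Delta_{\omega_Y}$. Since $r_i\geq e^{\psi/b_i}$, there are $k,C>0$ such that, off $D$ and for all $\eps$,
\begin{equation}\label{eq:f}
f_\eps\leq Cf_*,\qquad|\log f_\eps|\leq C-k\psi,\qquad|\Delta_Y\log f_\eps|+|\nabla\psi|_{\omega_Y}\leq Ce^{-k\psi}.
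\end{equation}

For $\eps>0$ we study smooth solutions, with $\omega':=\omega_\eps+\ddc u>0$, of
\begin{equation}\label{eq:system}
\MA(u)=e^F\mu_\eps,\qquad\Delta_{\omega'}F=\tr_{\omega'}\eta-\bar\eta,\qquad\sup u=0,
\end{equation}
under the assumptions
\begin{equation}\label{eq:hyp}
\Ent_{\mu_\eps}(u)\leq H,\qquad -K\omega_\eps\leq\eta\leq K\omega_\eps .
\end{equation}
Here $\eta$ ranges over a bounded set of closed forms in $C^\infty(Y)$. Constants may depend on this set, on $H$ and on $K$, but not on $\eps$ or the solution. We abbreviate $\Delta'=\Delta_{\omega'}$.

\subsection{The $C^0$-estimate}\label{sec:C0}

\begin{theorem}\label{thm:C0}
$\|u\|_\infty+\|F\|_\infty\leq C$.
\end{theorem}

\begin{proof}
Fix $p\in(1,p_0)$. By Theorem~\ref{thm:MA}(ii) and H\"older's inequality, there is $\delta\in(0,1]$ with
\begin{equation}\label{eq:skoda}
\|e^{-2\delta v}f_*\|_{L^p}\leq C\qquad\text{for all $\omega_\eps$-psh $v$ with }\sup v=0.
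\end{equation}
Put $\Phi=\sqrt{1+F^2}-u$ and $c=\int\Phi\MA(u)\geq1$. We have $|F|e^F\leq Fe^F+1$ and $-2\delta ue^F\leq Fe^F+e^{-2\delta u}$. Integrating against $\mu_\eps$ gives $c\leq C$.

Solve $\MA(v)=c^{-1}\Phi\MA(u)$ with $\sup v=0$. For either sign, let $Q=\pm F-(K+1)u+\delta v$. By \eqref{eq:hyp} and the arithmetic--geometric mean inequality,
\[
\Delta'Q\geq\delta\tr_{\omega'}(\omega_\eps+\ddc v)-C\geq\delta n(\Phi/c)^{1/n}-C.
\]
At a maximum point of $Q$ we get $\Phi\leq C$, hence $Q\leq(K+1)\Phi\leq C$. As this holds for both signs,
\begin{equation}\label{eq:C0}
|F|+|u|\leq C-\delta v\quad\text{on }Y.
\end{equation}
Consequently $\MA(v)\leq e^{2(|F|+|u|)}\mu_\eps\leq Ce^{-2\delta v}f_*\,\omega_Y^n$. By \eqref{eq:skoda} and Theorem~\ref{thm:MA}(iii), $v$ is uniformly bounded, and \eqref{eq:C0} concludes the proof.
\end{proof}

\subsection{The weighted $W^{2,p}$-estimate}
Set $\Lambda=\tr_{\omega_Y}\omega'$ and $T=\tr_{\omega'}\omega_Y$.

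\begin{theorem}\label{thm:W2p}
For each $p\geq2$ there are $N,C$ such that $\big\|e^{N\psi}(\Lambda+|\nabla u|_{\omega_Y})\big\|_{L^p(\omega_Y^n)}\leq C$.
\end{theorem}

\begin{proof}
Let $\ell=\log(V_\eps f_\eps)$, so that $\omega'^n=e^{F+\ell}\omega_Y^n$. The function $\rho=(1-\eps)\psi-u$ satisfies $\psi\leq\rho\leq\psi/2+C$ and $\ddc\rho=\omega_Y-\omega'$ off $D$. For a large constant $B\geq2k$, put
\[
w=\Lambda e^{B\rho-(p+1)F},\qquad Q=B\rho-pF+\ell,\qquad\text{so that}\quad\frac w\Lambda\,\omega'^n=e^Q\omega_Y^n .
\]
The Aubin--Yau inequality \cite[Lemma 3.7]{Sze14} and $1/\Lambda\leq T$ give
\[
\Delta'\log\Lambda\geq\frac{\Delta_Y(F+\ell)}\Lambda-CT .
\]
Substituting $pF=B\rho+\ell-Q$ and using \eqref{eq:f}, we find
\[
\Delta_Y(F+\ell)\geq-\frac Bp\Lambda-Ce^{-k\psi}-\frac1p\Delta_YQ .
\]
We also have $\Delta'\rho=T-n$ and $|\Delta'F|\leq C(T+1)$, and $e^{-k\psi}/\Lambda\leq C/w$ because $B\geq2k$. So once $B$ is fixed large enough,
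\begin{equation}\label{eq:logw}
\Delta'\log w\geq T-C-\frac Cw-\frac{\Delta_YQ}{p\Lambda}\qquad\text{on }Y\setminus D.
\end{equation}

Integrate \eqref{eq:logw} against $w^p\omega'^n$. Both $w$ and $e^Q$ are smooth positive multiples of $e^{B(1-\eps)\psi}$. If $Bb_i\geq4$ for all $i$, the vector fields $w^p\nabla\log w$ and $w^{p-1}e^Q\nabla Q$ are thus $C^1$ on $Y$, and we may integrate by parts. The left side becomes $-pI$, where $I=\int w^p|\nabla\log w|^2_{\omega'}\,\omega'^n$. The last term becomes
\begin{align*}
\frac1p\int w^{p-1}e^Q\Big(|\nabla Q|_{\omega_Y}^2+(p-1)\operatorname{Re}\langle\nabla Q,\nabla\log w\rangle_{\omega_Y}\Big)\omega_Y^n
&\geq-\frac{(p-1)^2}{4p}\int w^p\,\frac{|\nabla\log w|^2_{\omega_Y}}\Lambda\,\omega'^n\\
&\geq-pI,
\end{align*}
since $\omega'\leq\Lambda\omega_Y$. Therefore
\[
\int w^pT\,\omega'^n\leq C\int(w^p+w^{p-1})\,\omega'^n .
\]
Now $\Lambda\leq T^{n-1}e^{F+\ell}$ gives $w\leq T^{n-1}e^Q\leq CT^{n-1}$. So the left side controls $\int w^{p+1/(n-1)}\omega'^n$, and Young's inequality yields $\int w^p\omega'^n\leq C$. By \eqref{eq:f} and $\rho\geq\psi$, this bounds $\|e^{N\psi}\Lambda\|_{L^p}$ for large $N$.

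Finally, $\zeta=e^{N\psi}$ is $C^2$ on $Y$ for large $N$. With the divergence normalized by $\operatorname{div}\nabla=\Delta_Y$,
\[
\Delta_Y(\zeta u)=\zeta\Delta_Yu-u\Delta_Y\zeta+2\operatorname{div}(u\nabla\zeta).
\]
Since $u$ is bounded and $|\Delta_Yu|\leq\Lambda+C$, the right side is bounded in $W^{-1,p}$. The $L^p$ theory of $\Delta_Y$ bounds $\nabla(\zeta u)$ in $L^p$, and hence $\zeta\nabla u$.
\end{proof}

\subsection{Higher order estimates}

\begin{theorem}\label{thm:higher}\leavevmode
\begin{enumerate}
\item[(i)] On each compact subset of $Y\setminus D$, all derivatives of $u$ and $F$ are uniformly bounded, and $\omega'\geq\omega_Y/C$.
\item[(ii)] For fixed $\eps>0$ the same holds on all of $Y$, with constants depending on $\eps$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Work on a coordinate ball $\mathbb B=\{|z|<1\}$ with $\{|z|\le2\}\subset Y\setminus D$. Write $\omega'=\ddc\varphi$, $g_{i\bar j}=\varphi_{i\bar j}$ and $\eta=\ddc\xi$, where $\varphi-u$ and $\xi$ are bounded in $C^\infty$. Then $P=F-\xi$ is bounded, and
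\begin{equation}\label{eq:local}
\log\det g=P+q,\qquad\Delta'P=-\bar\eta,
\end{equation}
with $q$ bounded in $C^\infty$. We now take the traces $\Lambda,T$ with respect to the Euclidean metric, which changes them by bounded factors. As $T\leq C\Lambda^{n-1}$, Theorem~\ref{thm:W2p} bounds $\Lambda+T$ in $L^{4n}(\mathbb B)$.

\emph{A differential inequality.} Norms and covariant derivatives in this paragraph refer to $\omega'$, in a unitary frame. Since $\Delta'P$ is constant and $\Ric(\omega')=-\ddc(P+q)$, Bochner's formula reads
\[
\Delta'|\nabla P|^2=|P_{ij}|^2+|P_{i\bar j}|^2-(P_{i\bar j}+q_{i\bar j})P_{\bar i}P_j .
\]
Also $(|\nabla P|^2)_jP_{\bar j}=P_{ij}P_{\bar i}P_{\bar j}+P_{i\bar j}P_{\bar i}P_j$. The weight $e^{P/2}$ therefore cancels the cubic term:
\begin{align*}
e^{-P/2}\Delta'\big(e^{P/2}|\nabla P|^2\big)
&=\big|P_{ij}+\tfrac12P_iP_j\big|^2+|P_{i\bar j}|^2-q_{i\bar j}P_{\bar i}P_j-\tfrac12\bar\eta|\nabla P|^2\\
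&\geq|P_{i\bar j}|^2-C(1+T)|\nabla P|^2.
\end{align*}
Differentiating the first equation of \eqref{eq:local} twice in the coordinates gives
\[
\Delta'\Lambda\geq\sum_j\frac{\partial^2(P+q)}{\partial z_j\partial\bar z_j}\geq-\Lambda|P_{i\bar j}|-C .
\]
Add the two inequalities and use Cauchy's inequality and $\Lambda\geq1/C$. We find that $W=e^{P/2}|\nabla P|^2+\Lambda$ satisfies
\begin{equation}\label{eq:W}
\Delta'W\geq-C(\Lambda+T)W .
\end{equation}
Moreover $\|W\|_{L^1(\mathbb B)}\leq C$. Indeed, $|\nabla P|^2\leq2|\nabla F|^2+CT$, and
\[
\int_Y|\nabla F|^2\omega'^n=-\int_YF\Delta'F\,\omega'^n\leq C\int_Y(\tr_{\omega'}\omega_\eps+1)\,\omega'^n\leq C .
\]

\emph{The maximum principle.} Let $\sigma=1-|z|^2$ and $h=\sigma^{8n}W$. Let $\Gamma\subset\mathbb B$ be the upper contact set of $h$, where its graph lies below its tangent plane. The real coefficient matrix of $\Delta'$ has determinant $c_n(\det g)^{-2}\geq1/C$, and $h=0$ on $\partial\mathbb B$. Alexandrov's maximum principle \cite[Lemma 9.3]{GT01} thus gives
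\[
\sup h\leq C\|\Delta'h\|_{L^{2n}(\Gamma)}.
\]
On $\Gamma$ we have $\Delta'h\leq0$. Since $h\geq0$, the Euclidean gradient there satisfies $|dh|\leq h/(1-|z|)$, so $\sigma^{8n}|dW|\leq Ch/\sigma$. Together with \eqref{eq:W}, this gives on $\Gamma$
\[
0\leq-\Delta'h\leq C(\Lambda+T)\frac h{\sigma^2}=C(\Lambda+T)\,W^{\frac1{4n}}h^{1-\frac1{4n}} .
\]
By H\"older's inequality, $\sup h\leq C\|\Lambda+T\|_{L^{4n}}^{4n}\|W\|_{L^1}\leq C$.

Hence on $\frac12\mathbb B$ we have $C^{-1}\leq(g_{i\bar j})\leq C$, and $P$ is uniformly Lipschitz. A bounded psh function with bounded Laplacian and H\"older continuous $\log\det(\varphi_{i\bar j})$ satisfies an interior $C^{2,\gamma}$-estimate for some $\gamma>0$ \cite{Wan12}. Schauder estimates, applied alternately to the two equations \eqref{eq:local}, now bound all derivatives.

(ii) Repeat the proofs of Theorem~\ref{thm:W2p} and of (i) with $(\omega_Y,\psi,D)$ replaced by $(\omega_\eps,0,\emptyset)$. Then $\rho=-u$, and $\ell$ is a fixed smooth function.
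\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Consider solutions $(u_j,F_j)$ of \eqref{eq:system} and \eqref{eq:hyp} with $\eps_j\to0$. By Theorems~\ref{thm:C0} and~\ref{thm:higher}, a subsequence converges in $C^\infty_{\rm loc}(Y\setminus D)$ to a bounded pair $(u,F)$. The function $u$ extends to a bounded $\omega$-psh function, $\omega_u$ is K\"ahler on $X_\reg$, and $\MA(u)=e^F\mu$. We call $u$ a \emph{limit solution}. The main family of twists is
\[
\theta_{\eps,t}=t\theta-(1-t)A\omega_\eps,\qquad t\in[0,1].
\]
It satisfies the condition on $\eta$ in \eqref{eq:hyp} with $K=A$, because $\omega\leq2\omega_\eps$.

\subsection{The Mabuchi functional at limit solutions}

\begin{proposition}\label{prop:upper}
Let $u=\lim u_j$ be a limit solution with twists $\theta_{\eps_j,t_j}$, where $t_j\to t$. Then $\Ent_{\mu_{\eps_j}}(u_j)\to\Ent_\mu(u)$, and $M_t(u)\leq M_t(w)$ for all $w\in\cH$.
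\end{proposition}

\begin{proposition}\label{prop:lower}
Every limit solution satisfies $M(u)\geq\inf_\cH M$.
\end{proposition}

Both proofs use the following lemma. Given $\eps_j\geq0$ with $\eps_j\to0$, call a sequence of $\omega_{\eps_j}$-psh functions $v_j\in C^\infty(Y)$ \emph{admissible} if it is uniformly bounded and converges in $C^\infty_{\rm loc}(Y\setminus D)$. Its limit $v$ extends to a bounded $\omega$-psh function.

\begin{lemma}\label{lem:conv}\leavevmode
\begin{enumerate}
\item[(i)] If $v_j$ is admissible and closed forms $\gamma_j$ converge to $\gamma$ in $C^\infty(Y)$, then $J_{\gamma_j}(v_j)\to J_\gamma(v)$.
\item[(ii)] Suppose $\eps_j>0$ and put $\tau_j=\Ric(\mu_{\eps_j})-\theta$. Let $S_j$ be a product of $n-1$ forms $\omega_{\eps_j}+\ddc v_j$, each coming from an admissible sequence. Then $\int_Y|\tau_j\wedge S_j|\to0$.
\item[(iii)] If $0\leq g_j\leq Cf_*$ and $g_j\to g$ a.e., then $\int g_j\log(g_j/f_{\eps_j})\,\omega_Y^n\to\int g\log(g/f_0)\,\omega_Y^n$.
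\end{enumerate}
\end{lemma}

\begin{proof}
By Scheff\'e's lemma, nonnegative densities converge in $L^1$ if they converge a.e.\ and their integrals converge to the integral of the limit. In our situation these integrals are intersection numbers. This is also true of the limits, since Bedford--Taylor products of bounded potentials do not charge $D$.

Let $S_j$ be a product as in (ii), now allowing $\eps_j=0$, and let $S$ be its limit. It follows that $\omega_Y\wedge S_j$ and $(\gamma_j+C\omega_Y)\wedge S_j$, for large $C$, converge in $L^1$. So do the products of $n$ forms $\omega_{\eps_j}+\ddc v_j$. Since the $v_j$ are bounded and converge a.e., this proves (i).

For (ii), write $\tau_j=-\sum_ia_i\tau_{ij}$, where
\[
\tau_{ij}=\Theta_i+\ddc\log(r_i+\eps_j)=\frac{\eps_j}{r_i+\eps_j}\Theta_i+\frac{\eps_jr_i}{(r_i+\eps_j)^2}\,d\log r_i\wedge d^c\log r_i .
\]
Then $\tau_{ij}\geq-C\omega_Y$ and $\tau_{ij}\to0$ off $D$, while $\int\tau_{ij}\wedge S_j=D_i\cdot[\omega_{\eps_j}]^{n-1}\to0$. So $(\tau_{ij}+C\omega_Y)\wedge S_j$ and $C\omega_Y\wedge S_j$ both converge in $L^1$ to $C\omega_Y\wedge S$. Their difference tends to zero.

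Part (iii) is dominated convergence: by \eqref{eq:f}, the integrands are bounded in absolute value by $Cf_*^{p_0}+Cf_*(1-\psi)\in L^1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
On K\"ahler potentials of $\omega_{\eps_j}$ consider $\mathcal M_j=\Ent_{\mu_{\eps_j}}-J_{\theta_{\eps_j,t_j}}$. By \eqref{eq:diff} and \eqref{eq:system}, $d\mathcal M_j(u_j)=0$. The functions $v_j=(1-\eps_j)w$ are K\"ahler potentials of $\omega_{\eps_j}$ with uniformly bounded Monge--Amp\`ere densities. Lemma~\ref{lem:conv}(i) and (iii) give the convergence of the entropies, together with
\[
\mathcal M_j(u_j)\to M_t(u),\qquad\mathcal M_j(v_j)\to M_t(w).
\]
By \eqref{eq:diff} and Lemma~\ref{lem:conv}(ii), there are $\delta_j\to0$ with $\|dJ_{\tau_j}\|\leq\delta_j$ along the straight segment from $u_j$ to $v_j$.

The functional $\mathcal M_j-J_{\tau_j}$ is the functional $\mathcal K$ of Theorem~\ref{thm:BB}, for $\nu=\mu_{\eps_j}$ and $\beta=(1-t_j)(\theta+A\omega_{\eps_j})\geq0$. Its differential at $u_j$ is $-dJ_{\tau_j}(u_j)$. Hence
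\[
\mathcal M_j(v_j)-\mathcal M_j(u_j)\geq J_{\tau_j}(v_j)-J_{\tau_j}(u_j)-\delta_j\|v_j-u_j\|_\infty\geq-2\delta_j\|v_j-u_j\|_\infty .
\]
The right side tends to zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Choose $R$ with $-R\leq u_j\leq0$. Fix a smooth convex function $\kappa$ on $\mathbb R$ that is constant on $(-\infty,-R-2]$ and is the identity on $[-R-1,\infty)$. Write $\eps=\eps_j$ and $\omega'=\omega_\eps+\ddc u_j$, and put
\[
y=u_j+\eps\psi,\qquad v_j=\kappa(y).
\]
Off $D$ we have $\omega+\ddc y=\omega'$, so
\begin{equation}\label{eq:glue}
\omega+\ddc v_j=(1-\kappa'(y))\,\omega+\kappa'(y)\,\omega'+\kappa''(y)\,dy\wedge d^cy>0 .
\end{equation}
On $\{\psi\leq-(R+2)/\eps\}$, which is a neighbourhood of $X_\sing$, the function $v_j$ is constant. Hence $v_j\in\cH$. On $\{\psi\geq-1/\eps\}$ we have $v_j=y$. So $v_j$ is an admissible sequence of $\omega$-psh functions with limit $u$, and $J_\theta(v_j)\to J_\theta(u)$.

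Write $\MA(v_j)=g_j\omega_Y^n$, and let $Z=\{-(R+2)/\eps<\psi<-1/\eps\}$ be the remaining shell. Outside $Z$, the form \eqref{eq:glue} equals $\omega$ or $\omega'$, so $g_j\leq Cf_*$ there. By Lemma~\ref{lem:conv}(iii), applied with all $\eps_j=0$, the part of $\Ent_\mu(v_j)$ coming from $Y\setminus Z$ tends to $\Ent_\mu(u)$.

The shell has little mass. By \eqref{eq:volume} and Chebyshev's inequality,
\[
V_0\int_Zg_j\,\omega_Y^n\leq V_0-\int_{\{\psi\geq-1/\eps\}}\omega'^n\leq V_0-V_\eps+C\eps^2\int\psi^2f_*\,\omega_Y^n\leq C\eps^2 .
\]
By \eqref{eq:glue}, $g_j^2\leq C(1+\Lambda+|\nabla u_j|_{\omega_Y}+|\nabla\psi|_{\omega_Y})^{4n}$. On $Z$ we have $-\psi\leq C/\eps$. So Theorem~\ref{thm:W2p} and \eqref{eq:f} give a constant $C_1$ with
\[
\int_Zg_j^2\,\omega_Y^n\leq e^{C_1/\eps},\qquad|\log f_0|\leq C_1/\eps\quad\text{on }Z .
\]
Using $\log g_j\leq s+e^{-s}g_j$ with $s=2C_1/\eps$, we obtain
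\[
\int_Zg_j\log\frac{g_j}{f_0}\,\omega_Y^n\leq\frac{3C_1}\eps\,C\eps^2+e^{-C_1/\eps}\longrightarrow0 .
\]
Thus $\inf_\cH M\leq\limsup M(v_j)\leq M(u)$.
\end{proof}

\subsection{Solving the perturbed system}\label{sec:existence}
We use the Leray--Schauder alternative \cite[Chapter II]{GD03}. Let $U$ be an open neighbourhood of $0$ in a Banach space, and let $\mathcal T$ be a continuous map from $\overline U$ to that space with relatively compact image. Then either $\mathcal T$ has a fixed point in $\overline U$, or $\phi=t\,\mathcal T\phi$ for some $\phi\in\partial U$ and $t\in(0,1)$.

\begin{proposition}\label{prop:exist}
There is a constant $H_1$ with the following property. For all $H>H_1$ and $\eps\in(0,\frac12]$, there are $t\in(0,1]$ and a solution of \eqref{eq:system} with $\eta=\theta_{\eps,t}$ such that $\Ent_{\mu_\eps}(u)\leq H$, with equality if $t<1$.
\end{proposition}

\begin{proof}
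Let $\mathcal B$ be the space of $\phi\in C^{3,1/2}(Y)$ with $\int\phi\,\omega_Y^n=0$, and let $\chi=\theta+A\omega_\eps$. For $\phi\in\mathcal B$, define $u_\phi$ and $\mathcal T\phi\in\mathcal B$ by
\[
\MA(u_\phi)=e^{\phi+Au_\phi}\mu_\eps,\qquad\Delta_{\omega'}(\mathcal T\phi)=\tr_{\omega'}\chi-\bar\chi,\qquad\text{where }\omega'=\omega_\eps+\ddc u_\phi .
\]
By Theorem~\ref{thm:MA}(i) and Schauder estimates, $u_\phi$ and $\mathcal T\phi$ are bounded in $C^{5,1/2}$ when $\phi$ is bounded in $\mathcal B$. So $\mathcal T$ maps bounded sets to relatively compact sets. By uniqueness, $\mathcal T$ and $e(\phi):=\Ent_{\mu_\eps}(u_\phi)$ are continuous.

Suppose $\phi=t\,\mathcal T\phi$ with $t\in[0,1]$. Then $\phi$ is smooth by bootstrapping. Since $\Delta_{\omega'}u_\phi=n-\tr_{\omega'}\omega_\eps$, the pair $u=u_\phi-\sup u_\phi$, $F=\phi+Au_\phi$ solves \eqref{eq:system} with $\eta=t\chi-A\omega_\eps=\theta_{\eps,t}$. The function $\phi$ is $F-Au$ minus its mean. So Theorem~\ref{thm:higher}(ii) gives $R=R(\eps,H)>0$ such that $\|\phi\|_{\mathcal B}<R$ whenever also $e(\phi)\leq H$.

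For $\phi=0$ we have $\int e^{Au_0}d\mu_\eps=1$, so $\int u_0\,d\mu_\eps\leq0$ by Jensen's inequality. Then \eqref{eq:skoda} gives $\sup u_0\leq C$. Hence $e(0)\leq A\sup u_0\leq H_1$, with $H_1$ independent of $\eps$.

Apply the alternative to $U=\{e(\phi)<H,\ \|\phi\|_{\mathcal B}<R\}$. A fixed point in $\overline U$ gives a solution with $t=1$. A solution of $\phi=t\,\mathcal T\phi$ on $\partial U$ has $\|\phi\|_{\mathcal B}<R$, and therefore $e(\phi)=H$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Take $m$, $w_j$ and $H_0$ from Lemma~\ref{lem:sequence}, and fix $H>\max(H_0,H_1)$. Proposition~\ref{prop:exist} provides solutions with parameters $\eps_j\to0$ and $t_j$. After passing to a subsequence, $t_j\to t$ and they converge to a limit solution $u$. By Propositions~\ref{prop:lower} and~\ref{prop:upper},
\begin{equation}\label{eq:key}
tm+(1-t)M_0(u)\leq M_t(u)\leq\liminf_{j\to\infty}M_t(w_j)\leq tm+(1-t)H_0 .
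\end{equation}
If $t<1$, this gives $\Ent_\mu(u)\leq M_0(u)\leq H_0$. But then $t_j<1$ for large $j$, so the entropies equal $H$, and $\Ent_\mu(u)=H$ by Proposition~\ref{prop:upper}. This contradiction shows that $t=1$.

Thus $M(u)=m$ by \eqref{eq:key}, and the limit of \eqref{eq:system} is the cscK equation on $X_\reg$. The measure $\MA(u)=e^F\mu$ has $L^p$ density with respect to $\omega^n$ for some $p>1$ \cite{EGZ09}. On a normal compact K\"ahler space, a bounded potential with such a Monge--Amp\`ere measure is continuous \cite{ChCh25}. So $\omega_u$ is a singular cscK metric, and it minimizes $M$ relative to $\cH$.

It remains to extend the inequality $M\geq m$ to a bounded $\omega$-psh function $w$. We approximate its density, as in \cite[Section 3]{BDL17}. We may assume that $\sup w=0$ and $\MA(w)=g\mu$ has finite entropy. By truncating $\log g$ and then smoothing, choose $h_j\in C_c^\infty(X_\reg)$ such that
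\[
g_j:=\frac{e^{h_j}}{\int e^{h_j}d\mu}\to g\quad\text{in }L^1(\mu),\qquad\int g_j\log g_j\,d\mu\to\int g\log g\,d\mu .
\]
For fixed $j$, Yau's theorem solves \eqref{eq:system} with $F=h_j+\text{const}$ and $\eta=\ddc h_j$, and \eqref{eq:hyp} holds uniformly in $\eps$. So there is a limit solution $v_j$ with $\MA(v_j)=g_j\mu$, and $M(v_j)\geq m$ by Proposition~\ref{prop:lower}.

Sup-normalized potentials of bounded entropy form a strongly compact set, on which $\MA$ is continuous and injective \cite[Theorem 2.17, Proposition 2.6]{BBEGZ19}. Hence $v_j-\sup v_j\to w$ strongly. Since $J_\theta$ is strongly continuous \cite[Section 1.2]{PTT23}, we conclude that $M(w)=\lim M(v_j)\geq m$. \qed

\begin{thebibliography}{BBEGZ19}

\bibitem[Aub98]{Aub98} T.~Aubin, \emph{Some nonlinear problems in Riemannian geometry}, Springer, 1998.

\bibitem[BB17]{BB17} R.~Berman and B.~Berndtsson, Convexity of the K-energy on the space of K\"ahler metrics and uniqueness of extremal metrics, \emph{J. Amer. Math. Soc.} 30 (2017), 1165--1196.

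\bibitem[BBEGZ19]{BBEGZ19} R.~Berman, S.~Boucksom, P.~Eyssidieux, V.~Guedj and A.~Zeriahi, K\"ahler--Einstein metrics and the K\"ahler--Ricci flow on log Fano varieties, \emph{J. Reine Angew. Math.} 751 (2019), 27--89.

\bibitem[BDL17]{BDL17} R.~Berman, T.~Darvas and C.~H.~Lu, Convexity of the extended K-energy and the large time behavior of the weak Calabi flow, \emph{Geom. Topol.} 21 (2017), 2945--2988.

\bibitem[BDL20]{BDL20} R.~Berman, T.~Darvas and C.~H.~Lu, Regularity of weak minimizers of the K-energy and applications to properness and K-stability, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 53 (2020), 267--289.

\bibitem[BJT26]{BJT26} S.~Boucksom, M.~Jonsson and A.~Trusiani, Weighted extremal K\"ahler metrics on resolutions of singularities, \emph{Comm. Pure Appl. Math.} 79 (2026), 1073--1148.

\bibitem[CC21a]{CC21a} X.~Chen and J.~Cheng, On the constant scalar curvature K\"ahler metrics (I): A priori estimates, \emph{J. Amer. Math. Soc.} 34 (2021), 909--936.

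\bibitem[CC21b]{CC21b} X.~Chen and J.~Cheng, On the constant scalar curvature K\"ahler metrics (II): Existence results, \emph{J. Amer. Math. Soc.} 34 (2021), 937--1009.

\bibitem[ChCh25]{ChCh25} Y.-W.~L.~Cho and Y.-J.~Choi, Continuity of solutions to complex Monge--Amp\`ere equations on compact K\"ahler spaces, \emph{Math. Ann.} 393 (2025), 807--830.

\bibitem[CDL26]{CDL26} J.~Chu, T.~Darvas and Y.~Liu, The inverse Monge--Amp\`ere flow on klt Fano varieties, arXiv:2610.36414.

\bibitem[Dar17]{Dar17} T.~Darvas, Metric geometry of normal K\"ahler spaces, energy properness, and existence of canonical metrics, \emph{Int. Math. Res. Not.} 2017, 6752--6777.

\bibitem[DR17]{DR17} T.~Darvas and Y.~A.~Rubinstein, Tian's properness conjectures and Finsler geometry of the space of K\"ahler metrics, \emph{J. Amer. Math. Soc.} 30 (2017), 347--387.

\bibitem[DNG18]{DNG18} E.~Di Nezza and V.~Guedj, Geometry and topology of the space of K\"ahler metrics on singular varieties, \emph{Compos. Math.} 154 (2018), 1593--1632.

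\bibitem[DNGG23]{DNGG23} E.~Di Nezza, V.~Guedj and H.~Guenancia, Families of singular K\"ahler--Einstein metrics, \emph{J. Eur. Math. Soc.} 25 (2023), 2697--2762.

\bibitem[EGZ09]{EGZ09} P.~Eyssidieux, V.~Guedj and A.~Zeriahi, Singular K\"ahler--Einstein metrics, \emph{J. Amer. Math. Soc.} 22 (2009), 607--639.

\bibitem[GT01]{GT01} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem[GD03]{GD03} A.~Granas and J.~Dugundji, \emph{Fixed point theory}, Springer, 2003.

\bibitem[GSS26]{GSS26} B.~Guo, J.~Song and J.~Sturm, Ricci entropy, RCD structures and K\"ahler spaces, arXiv:2609.28986.

\bibitem[His26]{His26} T.~Hisamoto, Lower bound of the Calabi functional and non-Archimedean K-energy, arXiv:2611.11938.

\bibitem[Ko{\l}98]{Kol98} S.~Ko{\l}odziej, The complex Monge--Amp\`ere equation, \emph{Acta Math.} 180 (1998), 69--117.

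\bibitem[Liu26]{Liu26} Y.~Liu, Existence of singular cscK metrics on klt varieties, arXiv:2611.40313.

\bibitem[PT26]{PT26} C.-M.~Pan and T.~D.~T\^o, Weighted cscK metrics on K\"ahler varieties, \emph{J. Lond. Math. Soc.} 113 (2026), e70442.

\bibitem[PTT23]{PTT23} C.-M.~Pan, T.~D.~T\^o and A.~Trusiani, Singular cscK metrics on smoothable varieties, arXiv:2312.13653.

\bibitem[Sz\'e14]{Sze14} G.~Sz\'ekelyhidi, \emph{An introduction to extremal K\"ahler metrics}, Amer. Math. Soc., 2014.

\bibitem[Tia87]{Tia87} G.~Tian, On K\"ahler--Einstein metrics on certain K\"ahler manifolds with $C_1(M)>0$, \emph{Invent. Math.} 89 (1987), 225--246.

\bibitem[Tia94]{Tia94} G.~Tian, The K-energy on hypersurfaces and stability, \emph{Comm. Anal. Geom.} 2 (1994), 239--265.

\bibitem[TW05]{TW05} N.~S.~Trudinger and X.-J.~Wang, The affine Plateau problem, \emph{J. Amer. Math. Soc.} 18 (2005), 253--289.

\bibitem[Wan12]{Wan12} Y.~Wang, On the $C^{2,\alpha}$ regularity of the complex Monge--Amp\`ere equations, \emph{Math. Res. Lett.} 19 (2012), 939--946.

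\bibitem[Yau78]{Yau78} S.-T.~Yau, On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I, \emph{Comm. Pure Appl. Math.} 31 (1978), 339--411.

\end{thebibliography}

\end{document}
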